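\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=2.7cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Derivation of the Fractional Gross-Pitaevskii Equation}
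\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ bosons in $\R^d$ with kinetic energy $(m^2-\Delta)^{\alpha/2}-m^\alpha$, $0<\alpha<2$, and an arbitrary repulsive interaction of short range, hard cores included. We prove that a condensate with the correct energy evolves according to the cubic fractional Schr\"odinger equation, for as long as its solution is smooth and with a polynomial rate in $N$. The coupling constant is a capacity of the interaction. The result covers pseudo-relativistic hard spheres in three dimensions, where the limiting equation is energy-supercritical, and the half-wave equation on the line, where the interaction range is exponentially small. It also holds for magnon condensates in the spin-$1/2$ XY model with power-law couplings.
\end{abstract}

\section{Introduction and main results}

The kinetic energy of a boson need not be quadratic in the momentum. It is asymptotically linear for relativistic particles, and it behaves like $|p|^\alpha$ for particles that hop on a lattice with amplitude $|n|^{-d-\alpha}$. The second situation occurs for spin excitations in ion chains and in planar arrays of dipoles. Condensates of such particles are commonly described by replacing the Laplacian in the Gross-Pitaevskii equation with a fractional power. A microscopic justification of this replacement has been missing; the review \cite{M} presents the resulting equation as a conjecture. In this paper we derive it from the many-body Schr\"odinger equation, for repulsive interactions.

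\bigskip

{\it The model.} Let $d\geq1$, $0<\alpha<2$ and $m\geq 0$. We study the Hamiltonian
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N T_{x_j}+\sum_{i<j}V_N(x_i-x_j),\qquad T=(m^2-\Delta)^{\alpha/2}-m^\alpha ,
\end{equation}
where $V_N:\R^d\to[0,\infty]$ is measurable, even and compactly supported. It is defined by its quadratic form, and it is self-adjoint on the closure of the form domain in $L^2(\R^{dN})$. For $\mu>0$ we measure the strength of a potential $V$ by
\begin{equation}\label{eq:cap}
\fc_\mu(V)=\inf_{u\in H^{\alpha/2}(\R^d)}\Big\{2\la u,(T+\mu)u\ra+\int V|1-u|^2\Big\}.
\end{equation}
For a hard core this is twice the capacity of the core with respect to $T+\mu$. The Gross-Pitaevskii regime is the one in which
\begin{equation}\label{eq:gN}
g_N:=N\fc_1(V_N)
\end{equation}
has a limit $g\in(0,\infty)$. The expected equation for the condensate and its conserved energy are then
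\begin{equation}\label{eq:GP}
i\partial_t\ph_t=T\ph_t+g|\ph_t|^2\ph_t,\qquad \cE(\ph)=\la\ph,T\ph\ra+\frac g2\int|\ph|^4 .
\end{equation}

The main examples are obtained by rescaling a fixed potential $V$, not almost everywhere zero, so that it keeps the strength of the kinetic energy:
\begin{equation}\label{eq:scal}
V_N(x)=\eps^{-\alpha}V(x/\eps),\qquad
\eps=\begin{cases}N^{-1/(d-\alpha)}&\text{if }\alpha<d,\\ e^{-N}&\text{if }\alpha=d=1.\end{cases}
\end{equation}
We show in Appendix \ref{s:cap} that $g_N$ then converges, at a polynomial rate, to
\begin{equation}\label{eq:g}
g=\inf_u\Big\{2\la u,(-\Delta)^{\alpha/2}u\ra+\int V|1-u|^2\Big\}\quad\text{if }\alpha<d,\qquad g=2\pi\quad\text{if }\alpha=d=1 .
\end{equation}
For instance, pseudo-relativistic bosons in $\R^3$ ($\alpha=1$) that cannot come closer than $RN^{-1/2}$ have $g=2\pi^2R^2$.

\bigskip

{\it Quadratic dispersion.} For $T=-\Delta$ on $\R^3$, the time-dependent Gross-Pitaevskii equation was derived by Erd\H os, Schlein and Yau \cite{ESY1,ESY2} and, with a different method, by Pickl \cite{P}. Benedikter, de Oliveira and Schlein \cite{BOS} obtained the rate $N^{-1/2}$ for correlated coherent states. Optimal bounds on the depletion are due to Brennecke and Schlein \cite{BS}; see also \cite{BK}. The planar case was treated in \cite{JLP}, and three-body interactions in \cite{TV}.

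\bigskip

{\it Non-local dispersion.} For $\alpha<2$, the derivations we are aware of concern the mean-field regime, where correlations do not affect the limiting equation. In particular, the pseudo-relativistic Hartree equation was derived by Elgart and Schlein \cite{ES}, and rates of convergence were given in \cite{KP}. Kirkpatrick, Lenzmann and Staffilani \cite{KLS} obtained \eqref{eq:GP} on the line, for $1<\alpha<2$, as the continuum limit of a discrete nonlinear Schr\"odinger equation. There the nonlinearity is already part of the microscopic model. A formal derivation from long-range spin chains at large spin appears in \cite{FD}. To our knowledge, \eqref{eq:GP} has not been derived in the scaling \eqref{eq:scal} for any $\alpha<2$.

Three difficulties arise. First, $T$ obeys no Leibniz rule, and a particle can jump into a dense cluster from far away. Second, if $d>2\alpha$ the equation \eqref{eq:GP} is energy-supercritical, so the kinetic energy does not control the interaction. Third, $N\int V_N$ is unbounded for hard cores, and for every potential when $\alpha=d=1$.

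\bigskip

{\it Freezing the other particles.} We write the wave function as $\Psi(x,X)$ with $X=(x_2,\dots,x_N)$, and regard $X$ as a random set of obstacles for the particle $x$. This point of view goes back to the ground state estimates of Dyson \cite{D} and of Lieb and Yngvason \cite{LY}. Correlations are described by the Jastrow factor $P=\prod_jf(x-x_j)$, where $1-f$ minimizes \eqref{eq:cap} for a large $\mu$. It plays the role of the corrector in the homogenization of perforated domains; see \cite{CM} and, for fractional operators, \cite{CaM,F}. We need estimates for this corrector which hold for every $X$, however clustered, and which allow the obstacles to jump. They are the technical core of the paper.

To control the evolution we use an idea of \cite{BOS}. Once the scattering solution has been used to cancel the singular terms, one applies Gronwall's lemma to a combination of the number of excitations and their energy, and one differentiates in time the linear terms which that energy contains. In our setting the resulting functional is a many-body version of the relative energy used by Struwe \cite{St} for supercritical equations.

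\bigskip

{\it The main theorem.} Let $\Psi_N$ be a normalized, permutation symmetric function in the form domain of $H_N$. We write $\gamma_{N,t}$ for the one-particle reduced density of $\Psi_{N,t}=e^{-itH_N}\Psi_N$, with trace one. Given a normalized $\ph_0$, the initial depletion and excess energy are
\begin{equation}\label{eq:ae}
a_N=1-\la\ph_0,\gamma_{N,0}\ph_0\ra,\qquad e_N=\big[N^{-1}\la\Psi_N,H_N\Psi_N\ra-\cE(\ph_0)\big]_+ .
\end{equation}

\begin{thm}\label{thm:main}
Let $d\geq1$, $0<\alpha<2$, $m\geq0$, $g>0$ and $\beta>1/d$. Let $V_N:\R^d\to[0,\infty]$ be measurable and even, with $V_N(x)=0$ for $|x|>N^{-\beta}$. Let $\ph\in C([0,t_0];H^{d+5}(\R^d))$ solve \eqref{eq:GP}, with $\|\ph_0\|_2=1$. Then, for all $N\geq2$ and $0\leq t\leq t_0$,
\begin{equation}\label{eq:main}
1-\la\ph_t,\gamma_{N,t}\ph_t\ra\leq Ce^{Ct}\big(\sqrt{a_N}+e_N+|g_N-g|+N^{-\sigma}\big),
\end{equation}
where
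\[ \sigma=\frac{\alpha}{8d}\min\Big\{\frac{\alpha}{3(d+\alpha)},\,d\beta-1\Big\}. \]
The constant $C$ depends only on $d,\alpha,m,g,\beta$ and $\sup_{t\leq t_0}\|\ph_t\|_{H^{d+5}}$.
\end{thm}

{\it Remarks.}
\begin{itemize}
\item[(i)] The trace norm of $\gamma_{N,t}-|\ph_t\ra\la\ph_t|$ is at most twice the square root of the left side of \eqref{eq:main}.
\item[(ii)] The potential enters only through $g_N$ and its range. The condition $\beta>1/d$ says that the range is much smaller than the distance between particles. It holds for \eqref{eq:scal} when $N$ is large.
\item[(iii)] If $g_N\to g$, then for every normalized $\ph_0\in H^{d+5}$ there are initial states with $\sqrt{a_N}+e_N\leq C(|g_N-g|+N^{-\sigma})$; see Proposition \ref{prop:data}.
\item[(iv)] Since $H^{d+5}$ is an algebra, \eqref{eq:GP} has a unique maximal solution in this space. The theorem applies on every compact part of its interval of existence.
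\item[(v)] The exponent $\sigma$ is not expected to be optimal. We do not treat initial states whose excess energy stays of order one.
\end{itemize}

\bigskip

{\it Long-range spin systems.} The same proof applies to the spin-$1/2$ Hamiltonian
\[ H_{\rm XY}=-\sum_{n\neq n'\in\Z^d}|n-n'|^{-d-\alpha}S_n^+S_{n'}^- \]
on the sector with $N$ up spins. The up spins are hard-core bosons with dispersion
\[ \omega_0(k)=\sum_{n\neq0}\frac{1-\cos k\cdot n}{|n|^{d+\alpha}}\sim c_0|k|^\alpha\quad(k\to0),\qquad c_0=\int_{\R^d}\frac{1-\cos z_1}{|z|^{d+\alpha}}\,dz . \]
Let $\alpha\leq d$ and take $\eps$ from \eqref{eq:scal}. We place the spins on $\eps\Z^d$ and set
\begin{equation}\label{eq:HXY} H_N=\eps^{-\alpha}\Big(H_{\rm XY}+N\sum_{n\neq0}|n|^{-d-\alpha}\Big). \end{equation}
We identify $\ell^2(\eps\Z^d)$ with the functions in $L^2(\R^d)$ whose Fourier transform is supported in $[-\pi/\eps,\pi/\eps]^d$. In this way $\gamma_{N,t}$ acts on $L^2(\R^d)$.

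\begin{thm}\label{thm:XY}
Let $0<\alpha<2$ and $\alpha\leq d$. Let $\ph\in C([0,t_0];H^{d+7}(\R^d))$ be a normalized solution of \eqref{eq:GP} with $T=c_0(-\Delta)^{\alpha/2}$ and
\[ g=2\Big(\int_{[-\pi,\pi]^d}\frac{dk}{(2\pi)^d\,\omega_0(k)}\Big)^{-1}\quad\text{if }\alpha<d,\qquad g=2\pi^2\quad\text{if }\alpha=d=1 . \]
There are $\sigma'=\sigma'(d,\alpha)>0$ and a constant $C$, independent of $N$ and $\Psi_N$, such that the evolution generated by \eqref{eq:HXY} satisfies
\[ \sup_{0\leq t\leq t_0}\big(1-\la\ph_t,\gamma_{N,t}\ph_t\ra\big)\leq C\big(\sqrt{a_N}+e_N+N^{-\sigma'}\big). \]
\end{thm}

The case $d=2$, $\alpha=1$ is the planar XY ferromagnet with dipolar decay $|n|^{-3}$. Its magnon condensates obey the cubic half-wave equation.

\section{Non-local kinetic energies}\label{s:kin}

The symbol of $T$ is $\omega(p)=\int(1-\cos p\cdot z)\,\nu(dz)$, where $\nu$ is an even measure with $0\leq\nu(dz)\leq C|z|^{-d-\alpha}dz$. For a function $u$ we write
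\[ u'(x)=u(x+z),\qquad \nabla_zu=u'-u, \]
\[ \Gamma(u,v)=\int\nabla_zu\,\nabla_zv\,\nu(dz),\qquad \ft(u,v)=\la u,Tv\ra=\frac12\int\Gamma(\ov u,v)\,dx . \]
We abbreviate $\Gamma(u)=\Gamma(\ov u,u)$ and $\ft(u)=\ft(u,u)$. If $F$, $TF$ and $\Gamma(F)$ are bounded, then for $u,v\in H^{\alpha/2}$
\begin{align}
\ft(Fu)&\leq2\|F\|_\infty^2\,\ft(u)+\int|u|^2\,\Gamma(F),\label{eq:prod}\\
\ft(u,Fv)-\ft(\ov Fu,v)&=\la u,(TF)v-\Gamma(F,v)\ra .\label{eq:comm}
\end{align}
Both follow from $\nabla_z(Fv)=F\nabla_zv+v\nabla_zF+\nabla_zF\,\nabla_zv$.

We fix the exponents
\[ \vartheta=\frac{\alpha}{4d}\in\Big(0,\frac12\Big),\qquad \frac1q=\frac12-\vartheta, \]
and denote the convolution kernel of $(T+\mu)^{-1}$ by $G_\mu$. It is even and non-negative, with integral $1/\mu$. The next lemma lists the quantitative properties of $T$ that we use.

\begin{lemma}\label{lm:T}
\begin{itemize}
\item[(i)] We have $\|u\|_q^2\leq C(\|u\|_2^2+\ft(u))$. For $\Lambda\geq1$ we have $\|u\|_2^2\leq C(\Lambda^d\|u\|_1^2+\Lambda^{-\alpha}\ft(u))$.
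\item[(ii)] $T$ maps $H^{s+2}$ boundedly to $H^s$. The $L^2$ and $L^\infty$ norms of $\chi$, $T\chi$ and $|z|^{-1}\nabla_z\chi$, as well as $\|\Gamma(\chi)\|_\infty^{1/2}$, are at most $C\|\chi\|_{H^{d+3}}$.
\item[(iii)] If the points $y_j$ have mutual distances at least $r$ and $|y_j|\geq r/4$, then $\sum_jG_\mu(y_j)\leq Cr^{-d}/\mu$.
\item[(iv)] If $0<r\leq1$ and $\lambda=r^{-\alpha}$, then $\lambda G_\lambda(x)\geq cr^{-d}$ for $|x|\leq3r$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\omega(p)\leq|p|^\alpha$, and $\omega(p)\geq c|p|^\alpha$ for $|p|\geq1$. The first bound in (i) follows from the Hausdorff-Young and H\"older inequalities. The second follows by splitting the Fourier integral at $|p|=\Lambda$. Part (ii) follows from Fourier inversion; in particular $\Gamma(\chi)^{1/2}\leq C\int\omega^{1/2}|\hat\chi|$ by Minkowski's inequality.

Let $\rho_t$ be the probability measure on $(0,\infty)$ with Laplace transform $\exp(-t\lambda^{\alpha/2})$. Then
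\[ G_\mu(x)=\int_0^\infty dt\,e^{(m^\alpha-\mu)t}\int\rho_t(ds)\,e^{-m^2s}(4\pi s)^{-d/2}e^{-x^2/4s}, \]
so $G_\mu$ is radially decreasing. The set $\{|y|\leq|y_j|,\ |y-y_j|\leq r/4\}$ contains a ball of radius $r/8$. These balls are disjoint, and $G_\mu\geq G_\mu(y_j)$ on the $j$-th one. This gives (iii). By scaling, $r^d\lambda G_\lambda(rx)$ is the kernel $G_1(x)$ for the mass $mr\leq m$. The formula above bounds it below on $|x|\leq3$, uniformly in $r$. This gives (iv).
\end{proof}

We also need two forms of the ground state substitution. The first is standard; see for example \cite{FS}.

\begin{lemma}\label{lm:gs}
Let $s\geq1$ be a bounded function with $Ts$ and $\Gamma(s)$ bounded. For $v\in H^{\alpha/2}$,
\begin{align}
\int|v|^2\frac{Ts}{s}&\leq\ft(v),\label{eq:gs1}\\
\int|v|^2\frac{Ts}{s}+\frac16\iint|v|^2\frac{|\nabla_zs|^2}{s\max(s,s')}\,\nu(dz)\,dx&\leq3\,\ft(v).\label{eq:gs2}
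\end{align}
\end{lemma}

\begin{proof}
By density we may take $v\in C_c^\infty$. Then $\int|v|^2Ts/s=\frac12\iint L\,\nu(dz)dx$, where $L=\nabla_zs\,\nabla_z(|v|^2/s)$. With $\rho=s'/s$,
\[ L=(1-\rho^{-1})|v'|^2-(\rho-1)|v|^2\leq(|v'|-|v|)^2 , \]
which proves \eqref{eq:gs1}. Next set $L_1=|\nabla_zs|^2\,(|v|^2/s+|v'|^2/s')/\max(s,s')$. Both $L$ and $L_1$ are symmetric in the two points, so assume $\rho>1$. From $|v'|^2\leq\frac{\rho+1}{2}|v|^2+\frac{\rho+1}{\rho-1}|\nabla_zv|^2$ we get
\[ L\leq2|\nabla_zv|^2-\frac{(\rho-1)^2}{2\rho}|v|^2 . \]
From $|v'|^2\leq2|v|^2+2|\nabla_zv|^2$ we get $L_1\leq3\rho^{-1}(\rho-1)^2|v|^2+2|\nabla_zv|^2$. Hence $L+L_1/6\leq3|\nabla_zv|^2$, and integration gives \eqref{eq:gs2}.
\end{proof}

\section{Construction of the correlation structure}\label{s:con}

In Sections \ref{s:con}, \ref{s:growth} and \ref{s:key} we assume that
\begin{equation}\label{eq:stand}
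V:=V_N\text{ is bounded},\qquad g/2\leq g_N\leq2g,\qquad N\text{ is large}.
\end{equation}
Neither the constants nor the lower bound on $N$ depend on $\|V\|_\infty$. These assumptions are removed in Section \ref{s:proof}.

Let $w_\mu$ be the minimizer in \eqref{eq:cap}. It is real, and truncation shows that $0\leq w_\mu\leq1$. It solves the scattering equation
\begin{equation}\label{eq:scat}
(T+\mu)w_\mu=\tfrac12K_\mu,\qquad K_\mu:=V(1-w_\mu).
\end{equation}
Thus $w_\mu=\frac12G_\mu*K_\mu$ and $\fc_\mu(V)=\int K_\mu=2\mu\|w_\mu\|_1$. Since $K_\mu$ is bounded with compact support, $Tw_\mu$ is bounded and $w_\mu$ lies in the Bessel potential space $H^{\alpha,p}$ for all $1<p<\infty$. It is therefore H\"older continuous of some order larger than $\alpha/2$, and $\Gamma(w_\mu)$ is bounded. We use these facts only to justify \eqref{eq:prod}, \eqref{eq:comm} and Lemma \ref{lm:gs} for the functions below.

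We choose the parameters
\[ \mu=N^\kappa,\quad \kappa=\min\Big\{\frac{\alpha}{3(d+\alpha)},\,d\beta-1\Big\},\qquad \tau=\mu^{-\vartheta},\qquad M=\tau\mu,\qquad r=(MN)^{-1/d}. \]
Then $\tau^{1/2}=N^{-\sigma}$ and, for large $N$,
\begin{equation}\label{eq:par}
N^{-\beta}\leq r/4,\qquad N^{-\beta}\leq\mu^{-1}\leq M^{-1}\leq\tau,\qquad r^{-\alpha}\geq\mu,\qquad \mu^{1/q}M^{-1/2}=\tau^{1/2}.
\end{equation}
From now on $w=w_\mu$, $K=K_\mu$ and $f=1-w$.

\begin{lemma}\label{lm:w}
The function $w_\lambda$ decreases, and $K_\lambda$ increases, with $\lambda$. Moreover
\[ \Big|N\int K-g_N\Big|\leq\frac C{\mu^2},\qquad N\|w\|_1\leq\frac C\mu,\qquad N\|w\|_2^2\leq\frac C{\mu^3},\qquad N\ft(w)+N\|Tw\|_1\leq C . \]
\end{lemma}

\begin{proof}
We have $w_\lambda=(T+V/2+\lambda)^{-1}V/2$, and this resolvent preserves positivity. The resolvent identity gives the monotonicity, and also
\[ 0\leq\int K-\int K_1=2(\mu-1)\la w_1,w\ra\leq2\mu\|w_1\|_2^2 . \]
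Since $\|w_1\|_1+\ft(w_1)\leq C/N$, Lemma \ref{lm:T}(i) with $\Lambda=N^{1/(d+\alpha)}$ yields
\begin{equation}\label{eq:w1} N\|w_1\|_2^2\leq CN^{-\alpha/(d+\alpha)}\leq C\mu^{-3}. \end{equation}
This proves the first and third bounds. The others follow from \eqref{eq:scat}.
\end{proof}

Fix a configuration $X=(x_2,\dots,x_N)$. For an index $j$ of $X$ we write $w_j(x)=w(x-x_j)$, and we define $K_j$ and $V_j$ in the same way. For a set $S$ of indices let
\[ W_S=\sum_{j\in S}w_j,\qquad P_S=\prod_{j\in S}(1-w_j),\qquad\text{so that}\quad 0\leq1-P_S\leq\min(1,W_S). \]
We omit $S$ when it contains all indices. A superscript marks omitted factors, as in $P^{j}=\prod_{k\neq j}(1-w_k)$. The energy of one particle among the obstacles $X$ is described by
\[ h_X=T+\frac12\sum_jV_j,\qquad \|u\|_X^2=\la u,(1+h_X)u\ra . \]
Let $A$ be the set of $j$ such that $|x_j-x_k|\geq r$ for all other indices $k$ of $X$, and let $B$ be its complement. We define the fraction of crowded particles and an effective potential by
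\[ \eta=|B|/N,\qquad Z=2\mu W_A . \]
By Lemma \ref{lm:w}, for every $X$,
\begin{equation}\label{eq:triv}
\|Z\|_1\leq C,\qquad \mu\|W_B\|_1\leq C\eta,\qquad \|1-P\|_2^2\leq\|W\|_1\leq C/\mu .
\end{equation}

Now let $\Psi$ be a normalized symmetric wave function with reduced density $\gamma$. We denote by $\E$ the average over $X$ with respect to the probability density $\|\Psi(\cdot,X)\|_2^2$. The conditional wave function is $v=\Psi(\cdot,X)/\|\Psi(\cdot,X)\|_2$. By symmetry,
\begin{equation}\label{eq:cond}
\gamma=\E\,|v\ra\la v|,\qquad N^{-1}\la\Psi,H_N\Psi\ra=\E\la v,h_Xv\ra .
\end{equation}

The following theorem contains all the estimates in which the singular interaction appears. It says that, after inserting $P$, one may replace $\sum_jV_j$ by $Z$, both in the energy and in the equation of motion. It is proved in Section \ref{s:key}.

\begin{thm}\label{thm:key}
Assume \eqref{eq:stand}.
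\begin{itemize}
\item[(i)] For every $X$,
\begin{equation}\label{eq:dyson}
Z\leq6h_X,\qquad M\,{\bf 1}(\dist(\cdot,X)<r)\leq Ch_X,\qquad \int Z(1-P)\leq C(\tau+\eta).
\end{equation}
\item[(ii)] For every $X$, every $u\in H^{\alpha/2}$ and every $\chi\in H^{d+3}$,
\begin{equation}\label{eq:corr}
\big|\la u,h_X(\chi P)\ra-\la u,(T+Z/2)\chi\ra\big|\leq C(\tau+\eta)^{1/2}\|\chi\|_{H^{d+3}}\|u\|_X .
\end{equation}
\item[(iii)] Let $\Psi_t=e^{-itH_N}\Psi$ with $\la\Psi,H_N\Psi\ra\leq CN$. Let $J_t=|\chi_t\ra\la\theta_t|$, where $\chi$ and $\theta$ are bounded in $C([0,t_0];H^{d+3})\cap C^1([0,t_0];H^{d+1})$. With $\E$, $v$ and $\gamma$ referring to $\Psi_t$,
\begin{align}
\E\la Pv,JPv\ra&=\tr J\gamma+O(\tau^{1/2}),\label{eq:dyn0}\\
\frac d{dt}\,\E\la Pv,JPv\ra&=\tr\dot J\gamma+i\,\E\la v,[T+Z,J]v\ra+O(\tau^{1/2}).\label{eq:dyn}
\end{align}
\end{itemize}
\end{thm}

We note two consequences of (i) and (ii). By symmetry, $\E\eta$ is at most the probability that $\dist(x_1,X)<r$ under $|\Psi|^2$. Hence
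\begin{equation}\label{eq:eta}
\E\eta\leq C/M\leq C\tau\qquad\text{if }\la\Psi,H_N\Psi\ra\leq CN .
\end{equation}
Taking $u=\chi P$ in \eqref{eq:corr} and using \eqref{eq:triv} and \eqref{eq:dyson}, we find for $\|\chi\|_{H^{d+3}}\leq C$ and every $X$ that
\begin{equation}\label{eq:chiP}
\|\chi P\|_X\leq C,\qquad \la\chi P,h_X(\chi P)\ra=\la\chi,(T+Z/2)\chi\ra+O\big((\tau+\eta)^{1/2}\big).
\end{equation}

\section{Growth of the relative energy}\label{s:growth}

In this section we deduce the following statement from Theorem \ref{thm:key}.

\begin{thm}\label{thm:growth}
The bound \eqref{eq:main} holds if \eqref{eq:stand} is satisfied and $e_N\leq1$.
\end{thm}

We first work at a fixed time. Let $\la\Psi,H_N\Psi\ra\leq CN$, and let $\ph$ be normalized with $\|\ph\|_{H^{d+5}}\leq C$. Set
\[ c=\la\ph,v\ra,\qquad v_\perp=v-c\ph,\qquad D=v-c\ph P,\qquad Z_0=g|\ph|^2,\qquad \Xi=Z-Z_0 . \]
The depletion, the relative energy and the size of the errors are
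\[ a=\E\|v_\perp\|_2^2=1-\la\ph,\gamma\ph\ra,\qquad k=\E\la D,h_XD\ra,\qquad \delta=\tau^{1/2}+|g_N-g| . \]
Terms of first order in $v_\perp$ are written with the real-linear functional
\[ \ell(\chi)=2\Re\E\,c\la v_\perp,\chi\ra . \]
They are only of size $\sqrt a$, so they have to be followed exactly. The first step is to show that $Z$ is close to $Z_0$ when the depletion is small.

\begin{lemma}\label{lm:dens}
For real $u$ with $\|u\|_{H^{d+3}}\leq C$,
\begin{equation}\label{eq:dens}
\E\int uZ=g\tr u\gamma+O(\delta),\qquad \E\int\frac{\Xi^2}{1+Z}\leq C(a+\delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $U=2\mu w=\mu G_\mu*K$ and $\wt Z(y)=\sum_{j\geq2}U(y-x_j)$. By \eqref{eq:triv} and \eqref{eq:eta}, $\E\|\wt Z-Z\|_1\leq C\tau$. We have $\mu G_\mu*u-u=-G_\mu*Tu$, and $K$ is supported in $|x|\leq1/\mu$. Lemmas \ref{lm:T}(ii) and \ref{lm:w} therefore give
\begin{equation}\label{eq:Uu} (N-1)\,U*u=gu+O(\delta)\quad\text{in }L^2\cap L^\infty . \end{equation}
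Since $\E\int u\wt Z=(N-1)\tr(U*u)\gamma$, the first claim follows.

The function $s\mapsto(s-Z_0)^2/(1+s)$ is Lipschitz on $[0,\infty)$, uniformly in $y$. So in the second claim we may replace $Z$ by $\wt Z$. By \eqref{eq:Uu} we may then replace $Z_0$ by the bounded function $Z_1=(N-1)U*|\ph|^2$. It remains to estimate the finite quantity
\[ I=\E\int(\wt Z-Z_1)\Theta,\qquad \Theta=\frac{\wt Z-Z_1}{1+\wt Z}. \]
Here $\Theta=\Theta(y;x_2,\dots,x_N)$ is bounded and is a Lipschitz function of $\wt Z(y)$.

We exchange two particles, as in Stein's method. By the symmetry of $|\Psi|^2$,
\[ \E\int\wt Z\Theta=(N-1)\int|\Psi|^2\int U(y-x_1)\,\Theta(y;x_1,x_3,\dots,x_N)\,dy . \]
Replacing $x_1$ by $x_2$ inside $\Theta$ changes it by at most $C(U(y-x_1)+U(y-x_2))$. The resulting error is at most $CN\|U\|_2^2\leq C/\mu$. Since $x_1$ has the conditional density $|v|^2$, we obtain
\[ I=(N-1)\,\E\int\Theta\;U*(|v|^2-|\ph|^2)+O(1/\mu). \]
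Let $\zeta=|v|-|\ph|$ and $Z_2=(N-1)U*\zeta^2$. Then $\|\zeta\|_2^2\leq2(1-|c|)\leq2\|v_\perp\|_2^2$, so $\E\int Z_2\leq Ca$. By Cauchy-Schwarz,
\[ (N-1)\big|U*(|v|^2-|\ph|^2)\big|\leq2(Z_1Z_2)^{1/2}+Z_2 . \]
As $\E\int\Theta^2\leq I$, we conclude that $I\leq C(Ia)^{1/2}+Ca+C/\mu$. Hence $I\leq C(a+1/\mu)$.
\end{proof}

\begin{lemma}\label{lm:en}
Let $\|\chi\|_\infty\leq C$, and let $u$ be real with $\|u\|_{H^{d+3}}\leq C$. Then
\begin{align}
\E|\la v_\perp,\Xi\chi\ra|&\leq C(k+a+\delta)^{1/2}(a+\delta)^{1/2},\label{eq:K1}\\
\E\Big|\int u\,\Xi\Big|^2&\leq C(a+\delta),\label{eq:K2}\\
\E\,|c|^2\int u\,\Xi&=g\,\ell(u\ph)+O(a+\delta).\label{eq:K3}
\end{align}
Moreover, with $\psi=(T+Z_0)\ph$,
\begin{equation}\label{eq:coer}
N^{-1}\la\Psi,H_N\Psi\ra-\cE(\ph)-\ell(\psi)\geq\tfrac12k-C(a+\delta).
\end{equation}
\end{lemma}

\begin{proof}
Since $v_\perp=D-c\ph(1-P)$, the bounds \eqref{eq:dyson} and \eqref{eq:eta} give
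\[ \E\int(1+Z)|v_\perp|^2\leq C(k+a+\delta). \]
Also $\int(1+Z)u^2\leq C$. Now \eqref{eq:K1} and \eqref{eq:K2} follow from \eqref{eq:dens} by Cauchy-Schwarz with the weight $1+Z$. In \eqref{eq:K3} the factor $|c|^2$ can be dropped at the cost $O(a)$, because $\|\Xi\|_1\leq C$. We then use \eqref{eq:dens} and $\tr u\gamma=\int u|\ph|^2+\ell(u\ph)+O(a)$.

To prove \eqref{eq:coer}, we expand
\[ \la v,h_Xv\ra=\la D,h_XD\ra+2\Re c\la v,h_X(\ph P)\ra-|c|^2\la\ph P,h_X(\ph P)\ra . \]
We apply \eqref{eq:corr} and \eqref{eq:chiP}, and average with the help of \eqref{eq:cond} and \eqref{eq:eta}. This gives
\[ N^{-1}\la\Psi,H_N\Psi\ra=k+2\Re\E\,c\la v_\perp,(T+Z/2)\ph\ra+\E\,|c|^2\la\ph,(T+Z/2)\ph\ra+O(\delta). \]
Write $Z=Z_0+\Xi$. The second term on the right is $\ell((T+Z_0/2)\ph)$, up to an error bounded by \eqref{eq:K1}. By \eqref{eq:K3}, the third is $\cE(\ph)+\ell(Z_0\ph/2)+O(a+\delta)$. The two linear terms add up to $\ell(\psi)$, and the total error is at most $k/2+C(a+\delta)$.
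\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
We apply the above to $\Psi_{N,t}$ and $\ph_t$, whose energies are conserved. Now $\psi=i\dot\ph$, and both $\ph$ and $\psi$ have the regularity required in Theorem \ref{thm:key}(iii). Let
\[ p=|\ph\ra\la\ph|,\qquad J=|\psi\ra\la\ph|+|\ph\ra\la\psi|+C_0\,p . \]
The number $\lambda=\la\ph,\psi\ra$ is real and bounded, and $\tr J(\gamma-p)=\ell(\psi)-(2\lambda+C_0)a$. We define
\[ \cF(t)=e_N-\E\la Pv,JPv\ra+\tr Jp+C_1\delta . \]
By \eqref{eq:dyn0} and \eqref{eq:coer}, we can fix first $C_0$ and then $C_1$ so large that
\begin{equation}\label{eq:F}
\cF(t)\geq\tfrac12k+a+\delta,\qquad \cF(0)\leq C(\sqrt{a_N}+e_N+\delta).
\end{equation}

Let $h_0=T+Z_0$. From \eqref{eq:dyn} and $i\dot p=[h_0,p]$ we get
\begin{equation}\label{eq:dF}
-\dot\cF=\tr\big(\dot J+i[h_0,J]\big)(\gamma-p)-2\Im\E\la v,\Xi Jv\ra+O(\delta).
\end{equation}
We have $\dot\ph+ih_0\ph=0$ and $\dot\psi+ih_0\psi=\dot Z_0\ph$. Hence $\dot J+i[h_0,J]=|\dot Z_0\ph\ra\la\ph|+|\ph\ra\la\dot Z_0\ph|$, and the first term in \eqref{eq:dF} equals $\ell(\dot Z_0\ph)+O(a)$.

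In the second term we insert
\[ v=c\ph+v_\perp,\qquad Jv=c\psi+\big((\lambda+C_0)c+\la\psi,v_\perp\ra\big)\ph . \]
The part with $v_\perp$ on the left is $O(k+a+\delta)$ by \eqref{eq:K1}. Since $2\Im\ov\ph\psi=\partial_t|\ph|^2$, the remaining part is
\[ -\E\,|c|^2\int\Xi\,\partial_t|\ph|^2-2\,\E\Im\big(\ov c\la\psi,v_\perp\ra\big)\int\Xi|\ph|^2 . \]
By \eqref{eq:K3} and \eqref{eq:K2}, this equals $-\ell(\dot Z_0\ph)+O(a+\delta)$.

The linear terms in \eqref{eq:dF} therefore cancel, and $|\dot\cF|\leq C(k+a+\delta)\leq C\cF$. Gronwall's lemma and \eqref{eq:F} give \eqref{eq:main}.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The left side of \eqref{eq:main} is at most one. There is thus nothing to prove if $e_N>1$, if $|g_N-g|>g/2$, or if $N$ is bounded. For bounded $V_N$ the claim then follows from Theorem \ref{thm:growth}.

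For general $V_N$, fix $N$ and let $V^{(n)}=\min(V_N,n)$. The minimizers of \eqref{eq:cap} for $V^{(n)}$ are bounded in $H^{\alpha/2}$, so a subsequence converges weakly and almost everywhere. Fatou's lemma then shows that
\begin{equation}\label{eq:capn} \fc_\mu(V^{(n)})\uparrow\fc_\mu(V_N)\qquad\text{for every }\mu>0 . \end{equation}
The forms of the corresponding Hamiltonians $H_N^{(n)}$ increase to that of $H_N$. By the monotone convergence theorem for forms that need not be densely defined \cite{Si}, their resolvents converge strongly to the resolvent of $H_N$ on the closure of its form domain. Hence $e^{-itH_N^{(n)}}\Psi_N\to e^{-itH_N}\Psi_N$. The excess energy of $\Psi_N$ with respect to $H_N^{(n)}$ is at most $e_N$. As $C$ does not depend on $n$, we can pass to the limit in \eqref{eq:main}.
\end{proof}

We now check that suitable initial states exist.

\begin{proposition}\label{prop:data}
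In the setting of Theorem \ref{thm:main}, let $|g_N-g|\leq g/4$ and let $N$ be large. Then there is $\Psi_N$ with $\sqrt{a_N}+e_N\leq C(|g_N-g|+N^{-\sigma})$.
\end{proposition}

\begin{proof}
For bounded $V_N$, let $\Psi_N$ be the normalization of $\prod_i\ph_0(x_i)\prod_{i<j}f(x_i-x_j)$. Integrating out one variable at a time, we see from \eqref{eq:triv} that the squared norm of this product is at least $(1-C/\mu)^N$. Up to a phase, $v=\ph_0P/\|\ph_0P\|_2$. So $a_N\leq C/\mu$, and \eqref{eq:chiP} shows that the energy per particle is bounded. By \eqref{eq:chiP}, \eqref{eq:eta} and the first formula in \eqref{eq:dens}, it equals
\[ \la\ph_0,T\ph_0\ra+\frac g2\tr|\ph_0|^2\gamma+O(\delta)=\cE(\ph_0)+O(\delta). \]
For general $V_N$ we apply this to $V^{(n)}$. Along a subsequence the functions $f$ converge almost everywhere, and so the states converge in $L^2$ by dominated convergence. The bounds pass to the limit by lower semicontinuity of the energy.
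\end{proof}

\section{Key bounds on the correlation factor}\label{s:key}

This section proves Theorem \ref{thm:key}.

\subsection{Estimates for arbitrary configurations}

We begin with pointwise substitutes for the Leibniz rule. Their constants do not depend on the number of factors.

\begin{lemma}\label{lm:P}
For a set $S$ of indices, let $\Sigma_S=|\nabla_zW_S|^2+\sum_{j\in S}|\nabla_zw_j|^2$. Then
\begin{align}
|\nabla_zP_S|&\leq|\nabla_ze^{-W_S}|+\max_{j\in S}|\nabla_zw_j|,\label{eq:P1}\\
\Big|\nabla_zP_S+\sum_{j\in S}P_S^j\,\nabla_zw_j\Big|&\leq C\,\Sigma_S,\label{eq:P2}\\
\sum_{j\in S}w_j'\,|\nabla_zP_S^j|^2&\leq\frac{C\,\Sigma_S}{(1+W_S)(1+\max(W_S,W_S'))}.\label{eq:P3}
\end{align}
\end{lemma}

\begin{proof}
We drop $S$ and put $\xi_j=\nabla_zw_j$, $\xi=\sum_j\xi_j$ and $\xi_*=\max_j|\xi_j|$. We move along the segment $w_j+s\xi_j\in[0,1]$, $0\leq s\leq1$. In the derivatives below, all quantities are evaluated on this segment.

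Think of independent trials with success probabilities $w_j$. Then $P$, $\pi_j=w_jP^j$ and $\pi_{jk}=w_jw_kP^{jk}$ (for $j<k$) are probabilities of disjoint events, so their sum is at most one. Moreover $P^j=P+\pi_j$ and $P^{jk}=P+\pi_j+\pi_k+\pi_{jk}$. Therefore
\begin{align*}
\partial_sP&=-\xi P-\sum_j\xi_j\pi_j,\\
\partial_s^2P&=\Big(\xi^2-\sum_j\xi_j^2\Big)P+2\sum_j\xi_j(\xi-\xi_j)\pi_j+2\sum_{j<k}\xi_j\xi_k\pi_{jk}.
\end{align*}
The first identity and $P\leq e^{-W}$ give \eqref{eq:P1}. The second and Taylor's formula give \eqref{eq:P2}.

For \eqref{eq:P3} we apply the first identity to $P^j$, and use $P^j\leq e^{1-W}$ and $P^{jk}\leq e^{2-W}$. We find $|\partial_sP^j|\leq C(|\xi|+\xi_*)e^{-W/2}$. Let $W_-\leq W_+$ be the values of $W$ at the two ends of the segment, so that $W_+-W_-=|\xi|$. Integration gives
\[ |\nabla_zP^j|^2\leq C\,\Sigma\,e^{-W_-}(1+|\xi|)^{-2}. \]
Finally $\sum_jw_j'=W'$, and
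\[ W'(1+W)(1+W_+)\leq(1+W_-)(1+W_+)^2\leq(1+W_-)^3(1+|\xi|)^2 . \]
This proves \eqref{eq:P3}.
\end{proof}

The right side of \eqref{eq:P3} is controlled by a Hardy inequality.

\begin{lemma}\label{lm:hardy}
For every $X$, every $S$ and every $u\in H^{\alpha/2}$,
\begin{align}
\iint\frac{|u|^2\,\Sigma_S\;\nu(dz)\,dx}{(1+W_S)(1+\max(W_S,W_S'))}&\leq C\ft(u)+C\mu\int|u|^2\min(1,W_S),\label{eq:hardy}\\
\ft(1-P_S)+\mu\|1-P_S\|_2^2&\leq C|S|/N .\label{eq:PS}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:scat}, $TW_S\geq-\mu W_S$. So \eqref{eq:gs2} with $s=1+W_S$ bounds the contribution of $|\nabla_zW_S|^2$ to \eqref{eq:hardy}. For the rest of $\Sigma_S$ we use
\[ T(w-w^2/4)=(1-w/2)\,Tw+\Gamma(w)/4\geq-\mu w+\Gamma(w)/4 . \]
We apply \eqref{eq:gs1} with $s=1+\sum_{j\in S}(w_j-w_j^2/4)$, which is comparable to $1+W_S$. This bounds $\int|u|^2(1+W_S)^{-1}\sum_{j\in S}\Gamma(w_j)$ by the right side of \eqref{eq:hardy}.

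Since $|\nabla_ze^{-W_S}|^2\leq\nabla_zW_S\,\nabla_z(1-e^{-W_S})$, we have
\[ \ft(1-e^{-W_S})\leq\int(1-e^{-W_S})\,TW_S\leq\frac{|S|}2\int K . \]
Now \eqref{eq:PS} follows from \eqref{eq:P1} and Lemma \ref{lm:w}.
\end{proof}

\subsection{Separated particles}

\begin{proof}[Proof of Theorem \ref{thm:key}(i)]
Let the points $x_j$, $j\in S$, have mutual distances at least $r$. For $\lambda\geq\mu$ let $W_S^{(\lambda)}=\sum_{j\in S}w_\lambda(\cdot-x_j)$. Given $x$, let $x_i$ be a point of this family nearest to $x$. For $y$ in the support of $V$ and $j\in S\setminus\{i\}$ we have $|x-x_j-y|\geq r/4$. Lemmas \ref{lm:T}(iii) and \ref{lm:w} give
\begin{equation}\label{eq:sep}
W^{(\lambda)}_{S\setminus\{i\}}(x)\leq\frac{Cr^{-d}}{\lambda}\int K_\lambda\leq Cr^{-d}\|w\|_1\leq C\tau .
\end{equation}
In particular $W_S^{(\lambda)}\leq2$. The function $s=3-W_S^{(\lambda)}$ takes values in $[1,3]$ and satisfies $Ts\geq\lambda W_S^{(\lambda)}-\frac12\sum_jV_j$. By \eqref{eq:gs1} we obtain a non-local version of Dyson's lemma,
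\begin{equation}\label{eq:dy} h_X\geq\tfrac13\lambda W_S^{(\lambda)} . \end{equation}

The choice $S=A$, $\lambda=\mu$ gives the first bound in \eqref{eq:dyson}. For the second, let $S$ be a maximal separated family and let $\lambda=r^{-\alpha}$. If $\dist(x,X)<r$, then $|x-x_j|\leq2r$ for some $j\in S$. By Lemma \ref{lm:T}(iv),
\[ \lambda w_\lambda(x-x_j)\geq cr^{-d}\int K_\lambda\geq cr^{-d}g_N/N\geq cM , \]
and \eqref{eq:dy} applies.

Every pair in $A$ contains an index different from $i$. So \eqref{eq:sep} also gives
\begin{equation}\label{eq:pairs} \sum_{j<k\in A}w_jw_k\leq C\tau W_A\leq C\tau . \end{equation}
Using $1-P\leq W_A+W_B$ and $W_A\leq2$, we conclude that
\[ \mu\int W_A(1-P)\leq\mu N\|w\|_2^2+C\tau\mu\|W_A\|_1+2\mu\|W_B\|_1\leq C(\tau+\eta).\qedhere \]
\end{proof}

\subsection{Analysis of $h_X(\chi P)$}

\begin{proof}[Proof of Theorem \ref{thm:key}(ii)]
We may assume $\|\chi\|_{H^{d+3}}=1$. We decompose
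\[ P=1-W_A+R,\qquad R=Q-P_A(1-P_B),\qquad Q=P_A-1+W_A , \]
and first show that the remainder has small energy:
\begin{equation}\label{eq:R} \ft(R)+\|R\|_2^2\leq C(\tau+\eta). \end{equation}
By \eqref{eq:triv} and $W_A\leq2$, we have $\|R\|_2^2+\|W_A\|_2^2\leq C/\mu$. By Bonferroni's inequalities and \eqref{eq:pairs}, $0\leq Q\leq C\tau$. By \eqref{eq:P2},
\[ \nabla_zQ=\sum_{j\in A}(1-P_A^j)\nabla_zw_j+O(\Sigma_A). \]
We insert this in $\ft(Q)=-\lim_{\rho\downarrow0}\int Q\int_{|z|>\rho}\nabla_zQ\,\nu(dz)\,dx$. Since $\int_{|z|>\rho}\nabla_zw\,\nu(dz)\to-Tw$ in $L^2$, we get
\[ \ft(Q)\leq C\tau\big(N\|Tw\|_1+\ft(W_A)+N\ft(w)\big)\leq C\tau . \]
Here we used $\ft(W_A)\leq\frac12\sum_{j\in A}\int K_jW_A\leq C$. Next, $|\nabla_zP_A|^2\leq2\Sigma_A$ by \eqref{eq:P1}. We use \eqref{eq:prod}, then \eqref{eq:hardy} with $S=A$ and $u=1-P_B$, and then \eqref{eq:PS}. This gives
\[ \ft\big(P_A(1-P_B)\big)\leq C\ft(1-P_B)+C\mu\|1-P_B\|_2^2\leq C\eta , \]
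and \eqref{eq:R} follows.

Since $V_jP=K_jP^j$, we have
\[ \la u,h_X(\chi P)\ra=\la u,T\chi\ra-\ft(u,\chi W_A)+\ft(u,\chi R)+\frac12\sum_j\int\ov u\chi K_jP^j . \]
The term with $R$ is an admissible error by \eqref{eq:prod} and \eqref{eq:R}. We apply \eqref{eq:comm} with $F=\ov\chi$ to the pair $(W_A,u)$, and then use the scattering equation \eqref{eq:scat}. This gives
\[ \ft(u,\chi W_A)=\int\ov u\chi\Big(\frac12\sum_{j\in A}K_j-\frac Z2\Big)+O\big(\|W_A\|_2\|u\|_X\big). \]
The singular terms $K_j$ now cancel, except for
\[ \frac12\sum_{j\in B}\int\ov u\chi K_jP^j-\frac12\sum_{j\in A}\int\ov u\chi K_j(1-P^j). \]
By Cauchy-Schwarz and $K\leq V$, this is bounded by
\[ C\|u\|_X\Big(|B|\int K+\sum_{j\in A}\int K_jW_{A\setminus\{j\}}+\sum_{j\in A}\int K_jW_B\Big)^{1/2}. \]
The first term in the bracket is at most $C\eta$. On the support of $K_j$ the nearest point of $A$ is $x_j$, so the second is at most $C\tau$ by \eqref{eq:sep}. Since $G_\mu$ is even, the third equals $\sum_{j\in B}\int K_jW_A\leq C\eta$.
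\end{proof}

\subsection{Analysis of the time derivative}

\begin{proof}[Proof of Theorem \ref{thm:key}(iii)]
By \eqref{eq:triv}, $\|\chi(1-P)\|_2\leq C\|\chi\|_\infty\mu^{-1/2}$. This proves \eqref{eq:dyn0}. It also shows that the derivatives of $\chi$ and $\theta$ contribute $\tr\dot J\gamma+O(\tau^{1/2})$ to \eqref{eq:dyn}. We may therefore keep $\chi$ and $\theta$ fixed.

Set
\[ \Phi_\theta(X)=\int\ov{\theta(x)}\,P(x,X)\,\Psi(x,X)\,dx,\qquad\text{so that}\quad \E\la Pv,JPv\ra=\la\Phi_\chi,\Phi_\theta\ra . \]
Let $\nabla_z^j$, $\Gamma_j$ and $\ft_j$ refer to the variable $x_j$. The product rule gives
\[ \|\nabla_z^j\Phi_\theta\|_2\leq\|\theta\|_2\|\nabla^j_z\Psi\|_2+\|\theta\|_\infty\|\nabla_zw\|_2 , \]
and therefore
\begin{equation}\label{eq:Phi} \ft_j(\Phi_\theta)\leq C\qquad\text{for every }j\geq2 . \end{equation}
The map $\Psi\mapsto\chi P\Phi_\theta$ and its adjoint preserve the form domain $H^{\alpha/2}(\R^{dN})$. We can thus differentiate in the sense of forms. Let $H'$ be the Hamiltonian of the particles $2,\dots,N$. Adding and subtracting $\la\Phi_\chi,H'\Phi_\theta\ra$, we obtain
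\begin{equation}\label{eq:ddt}
\frac d{dt}\la\Phi_\chi,\Phi_\theta\ra=i\,\cC(\chi,\theta)-i\,\ov{\cC(\theta,\chi)},\qquad
\cC(\chi,\theta)=\la\Psi,H_N(\chi P\Phi_\theta)\ra-\la\Phi_\chi,H'\Phi_\theta\ra .
\end{equation}
It suffices to prove that
\begin{equation}\label{eq:goal} \cC(\chi,\theta)=\E\,\la v,(T+Z)\chi\ra\la\theta,v\ra+O(\tau^{1/2}). \end{equation}

The interactions within $X$ cancel in $\cC$. For the kinetic energy of the particle $j$ we use \eqref{eq:comm} together with $T_{x_j}P=\mu w_jP^j-\frac12V_jP$, which follows from \eqref{eq:scat}. With $Y=\sum_jw_jP^j\in[0,1]$, we find
\begin{equation}\label{eq:C}
\cC(\chi,\theta)=\E\,\big\la v,h_X(\chi P)+\mu Y\chi\big\ra\la\theta P,v\ra-\cR,\qquad \cR=\sum_j\la\Psi,\chi\,\Gamma_j(P,\Phi_\theta)\ra .
\end{equation}

{\it The main term.} We have $|Y-W_A|\leq W_A(1-P)+\min(1,W_B)$. For the first summand we use Cauchy-Schwarz and \eqref{eq:dyson}. For the second we use H\"older's inequality, Lemma \ref{lm:T}(i) and \eqref{eq:triv}. This gives
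\begin{align*}
|\la v,(\mu Y-Z/2)\chi\ra|&\leq C(\tau+\eta)^{1/2}\|v\|_X+C\mu\|v\|_q\,(\eta/\mu)^{1-1/q}\\
&\leq C\big(\tau^{1/2}+\mu^{1/q}\eta^{1/2}\big)\|v\|_X .
\end{align*}
By \eqref{eq:eta} and the last identity in \eqref{eq:par}, the average of this bound is $O(\tau^{1/2})$. The same holds for the error in \eqref{eq:corr}. Finally $|\la v,(T+Z)\chi\ra|\leq C\|v\|_X$, so we may replace $\la\theta P,v\ra$ by $\la\theta,v\ra$. Hence the first term in \eqref{eq:C} equals the right side of \eqref{eq:goal}.

{\it The jumps of the other particles.} Let $y_j=\nabla^j_{-z}\Phi_\theta$, which does not depend on $x$. Moving $x_j$ by $-z$ has the same effect on $w_j$ as moving $x$ by $z$. Therefore
\[ -\nabla^j_{-z}P=P^j\,\nabla_zw_j=\nabla_z(w_jP^j)-w_j'\,\nabla_zP^j , \]
where $\nabla_z$ acts on $x$. We move the first difference onto $\ov\Psi\chi$ and obtain
\[ \cR=\iiint\Big(\ov\Psi\chi\sum_jw_j'\,(\nabla_zP^j)\,y_j-\nabla_{-z}(\ov\Psi\chi)\sum_jw_jP^jy_j\Big)\,dx\,dX\,\nu(dz). \]
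By \eqref{eq:Phi} and Lemma \ref{lm:w},
\[ \iiint\sum_j(w_j+w_j')|y_j|^2\,dx\,dX\,\nu(dz)=4\|w\|_1\sum_j\ft_j(\Phi_\theta)\leq C/\mu . \]
We apply Cauchy-Schwarz to the sums over $j$ and to the integrals. Using $Y\leq1$, and then \eqref{eq:P3} and \eqref{eq:hardy}, we get
\begin{align*}
|\cR|^2&\leq\frac C\mu\,\E\Big[\ft(\ov\chi v)+\iint|v|^2\sum_jw_j'|\nabla_zP^j|^2\,\nu(dz)\,dx\Big]\\
&\leq\frac C\mu\,\E\Big[\|v\|_X^2+\mu\int|v|^2\min(1,W)\Big].
\end{align*}
The last integral is at most $\|v\|_q^2\|W\|_1^{2\vartheta}\leq C\tau^2\|v\|_X^2$. Thus $|\cR|\leq C\tau$, which completes the proof of \eqref{eq:goal}.
\end{proof}

\appendix

\section{Values of the coupling constant}\label{s:cap}

We show that, in the scaling \eqref{eq:scal}, $g_N$ converges at a polynomial rate to the constant \eqref{eq:g}. By \eqref{eq:capn}, which does not use Theorem \ref{thm:key}, it is enough to prove the inequalities below for truncated potentials, with uniform constants.

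\medskip

{\it The case $\alpha<d$.} Let $g(\lambda)$ be the infimum in \eqref{eq:g} with $(-\Delta)^{\alpha/2}$ replaced by $(-\Delta)^{\alpha/2}+\lambda$, and let $u_\lambda$ be its minimizer. Then $g(\lambda)\downarrow g$ as $\lambda\downarrow0$, and $g>0$ by Sobolev's inequality. For $\lambda\leq1$, the Euler-Lagrange equation gives $|\hat u_\lambda(p)|\leq C(|p|^\alpha+\lambda)^{-1}$. For fixed $0<b<\min(1,d/\alpha-1)$ it follows that
\[ g(2\lambda)-g(\lambda)\leq2\lambda\|u_\lambda\|_2^2\leq C\lambda\Big(1+\int_{|p|\leq1}\frac{dp}{(|p|^\alpha+\lambda)^2}\Big)\leq C\lambda^b . \]
A dyadic sum gives $g(\lambda)-g\leq C\lambda^b$. Since $0\leq(-\Delta)^{\alpha/2}-T\leq m^\alpha$, scaling and \eqref{eq:w1} give
\[ 0\leq g(\eps^\alpha)-g_N\leq2m^\alpha N\|w_1\|_2^2\leq CN^{-\alpha/(d+\alpha)} . \]
(The first bound in \eqref{eq:w1} uses only that $g_N\leq C$.) This proves the claim.

For $d=3$ and $\alpha=1$, the equilibrium measure of the ball of radius $R$ for the kernel $(2\pi^2|x|^2)^{-1}$ is $(R^2-|x|^2)^{-1/2}dx$; see \cite{L}. Its mass is $\pi^2R^2$, so a hard core has $g=2\pi^2R^2$.

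\medskip

{\it The case $\alpha=d=1$.} Here $G_1(x)=\pi^{-1}\log(1/|x|)+O(1)$ for $|x|\leq1$. Let $\fc=\fc_1(V_N)$. On the support of $V_N$,
\[ 1\geq w_1=\tfrac12G_1*K_1\geq\tfrac12\fc\,(N/\pi-C). \]
Conversely, choose a probability density $\rho\leq C\min(V,1)$ and set $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$. Then $\rho_\eps(1-w_1)\leq CK_1$, and $G_1*\rho_\eps\leq N/\pi+C$ on the support of $V_N$. Hence
\[ 1=\int\rho_\eps w_1+\int\rho_\eps(1-w_1)\leq\tfrac12\fc\,(N/\pi+C). \]
Together these bounds give $g_N=2\pi+O(1/N)$.

\section{Convergence for the XY model}\label{s:XY}

\begin{proof}[Proof of Theorem \ref{thm:XY}]
We give each site of $\eps\Z^d$ the mass $\eps^d$. Then \eqref{eq:HXY} has the form \eqref{eq:H}, with $V_N=\infty$ at the origin and $V_N=0$ elsewhere. The kinetic energy $T_\eps$ has the jump measure $\eps^{-\alpha}\sum_{n\neq0}|n|^{-d-\alpha}\delta_{\eps n}$ and the symbol $\eps^{-\alpha}\omega_0(\eps p)$. Comparing the sum that defines $\omega_0$ with the integral, we find on $[-\pi,\pi]^d$
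\begin{equation}\label{eq:om}
\omega_0(k)=c_0|k|^\alpha+O(|k|^{1+\alpha/2}),\qquad c|k|^\alpha\leq\omega_0(k)\leq C|k|^\alpha .
\end{equation}
Since $\fc_1(V_N)=2/G_1(0)$, we have
\[ g_N=2N\eps^{d-\alpha}\Big(\int_{[-\pi,\pi]^d}\frac{dk}{(2\pi)^d(\omega_0(k)+\eps^\alpha)}\Big)^{-1}. \]
By \eqref{eq:om} this converges at a polynomial rate to the stated value of $g$. (For $\alpha=d=1$ one has $c_0=\pi$.) Fix $\beta>1/d$ with $\eps\leq N^{-\beta}$ for large $N$, so that $r\geq\eps$.

The proof of Theorem \ref{thm:main} uses only translation invariance, the representation of $T$ by an even jump measure, the algebra property of Sobolev spaces, and Lemma \ref{lm:T}. We check the last two on the lattice, uniformly in $\eps$. Sobolev norms are defined by the Fourier transform on $[-\pi/\eps,\pi/\eps]^d$. The algebra property for $s>d/2$ and parts (i) and (ii) of the lemma then follow as in the continuum, by \eqref{eq:om}.

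For (iii) and (iv) we use the theorem of Bass and Levin \cite{BL}. It states that the $l$-step transition probability of the walk on $\Z^d$ with steps proportional to $|n|^{-d-\alpha}$ is bounded above by a multiple of $\min(l^{-d/\alpha},l|n|^{-d-\alpha})$, and for $l\geq2$ also below. Averaging over a Poisson number of steps and rescaling, we obtain
\[ e^{-tT_\eps}(x)\leq C\min\big(t^{-d/\alpha},\,t|x|^{-d-\alpha}\big)\qquad\text{for all }t>0, \]
with a matching lower bound for $t\geq\eps^\alpha$. The upper bound shows that $G_\mu$ has a radially decreasing majorant on $\R^d$ with integral $C/\mu$. This gives (iii). Integrating the lower bound over $r^\alpha\leq t\leq2r^\alpha$ gives (iv) for $r\geq\eps$.

Consequently \eqref{eq:main} holds on the lattice, for every normalized solution $\ph^\eps$ of
\begin{equation}\label{eq:dnls} i\partial_t\ph^\eps=T_\eps\ph^\eps+g|\ph^\eps|^2\ph^\eps \end{equation}
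that is bounded in $H^{d+5}$. It remains to compare such a solution with $\ph$. Let $\Pi u$ be the restriction of $u$ to the lattice, viewed as a function with Fourier support in $[-\pi/\eps,\pi/\eps]^d$. Poisson summation gives
\[ \|\Pi u-u\|_{H^s}\leq C\eps^b\|u\|_{H^{s+b}}\qquad(s>d/2,\ b\geq0). \]
Restriction commutes with the nonlinearity. Together with \eqref{eq:om}, this shows that $\Pi\ph_t$ solves \eqref{eq:dnls} up to an error $O(\eps^{1-\alpha/2})$ in $H^{d+5}$. Let $\ph^\eps$ have the initial value $\Pi\ph_0/\|\Pi\ph_0\|_2$. By the algebra property and Gronwall's lemma,
\[ \sup_{t\leq t_0}\|\ph^\eps_t-\ph_t\|_{H^{d+5}}\leq C\eps^{1-\alpha/2} \]
for small $\eps$. The lattice energy of $\ph_0^\eps$ differs from $\cE(\ph_0)$ by an error of the same order. We may therefore replace $\ph^\eps$ by $\ph$ on both sides of \eqref{eq:main}, at the cost of a negative power of $N$.
\end{proof}

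\end{document}
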